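# Equivariant Eilenberg–Watts theorems without fibre functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibata and Shimizu classified the left exact, coproduct-preserving lax module functors between the comodule categories of two module coalgebras over a bialgebra. We replace the bialgebra by any multiring category and the target by any Grothendieck category with a lax action. We determine exactly which source module categories admit such a classification; over a perfect field, all locally finite ones with biexact action do. We also prove that a single pair of faithful module categories detects left rigidity. Finally, we prove a dual Eilenberg–Watts theorem, which contains a double centralizer theorem for categories that need be neither finite nor rigid.

## 1. Introduction

All categories and functors are linear over a field $k$, and $\otimes=\otimes_k$. For a coalgebra $C$, let $\mathfrak M^C$ and $\mathfrak m^C$ be the categories of all, respectively finite-dimensional, right comodules. A functor is *of type $\mathscr L$* if it is left exact and preserves coproducts. We write $\mathscr L(-,-)$ for categories of such functors.

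### 1.1. Previous results

Takeuchi [T] proved that $M\mapsto-\square_CM$ is an equivalence ${}^C\mathfrak M^D\simeq\mathscr L(\mathfrak M^C,\mathfrak M^D)$. The result we improve is its equivariant version.

**Theorem** (Shibata–Shimizu [SS, Theorem 3.3]). *Let $H$ be a bialgebra and $C,D$ left $H$-module coalgebras. The category of lax $\mathfrak M^H$-module functors $\mathfrak M^C\to\mathfrak M^D$ of type $\mathscr L$ is equivalent to ${}^C_H\mathfrak M^D$.*

Both the statement and its proof use compatible fibre functors on all three categories. The other closest results are the following.

- Stroiński and Zorman [SZ] treat the regular module category of a bialgebra. They also describe lax module functors between Eilenberg–Moore categories by bimodules in a category of lax module endofunctors.
- Fuchs, Schaumann and Schweigert [FSS] need no fibre functor, but work with finite module categories over finite rigid categories.
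- López Franco [LF] constructs a Hopf module monad for the regular module of a map pseudomonoid, and characterizes left autonomy by a fundamental theorem of Hopf modules.
- Dually, [AM, Proposition 1.23] and [NSS, Theorem A.4] classify module functors between the module categories of comodule algebras. The latter covers oplax functors and arbitrary bialgebras.
- The double centralizer theorem is known for finite tensor categories [EO]. Décoppet and Stroiński [DS] extend this Morita theory to finite categories whose projective objects have duals.

### 1.2. Setting

Throughout, $\mathcal C$ is a *multiring category*: an essentially small, locally finite abelian monoidal category with biexact product. We write the product as $X\odot Y$ or $XY$, and suppress its constraints. No duals and no fibre functor are assumed.

Every essentially small locally finite abelian category is equivalent to $\mathfrak m^C$ for some coalgebra $C$ [EGNO, Theorem 1.9.15]. So we write $\mathcal C=\mathfrak m^H$, where **$H$ is only a coalgebra**. A hat denotes ind-completion, so $\widehat{\mathcal C}=\mathfrak M^H$.

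A *lax action* on a Grothendieck category $\mathcal N$ is a functor $\triangleright:\widehat{\mathcal C}\times\mathcal N\to\mathcal N$, of type $\mathscr L$ in each variable, with natural maps
$$\alpha_{X,Y}:X\triangleright Y\triangleright U\to XY\triangleright U,\qquad \alpha_0:U\to\mathbf 1\triangleright U,$$
such that
$$\alpha_{XY,Z}\,\alpha_{X,Y}=\alpha_{X,YZ}(X\triangleright\alpha_{Y,Z}),\qquad \alpha_{\mathbf 1,X}\,\alpha_0=\mathrm{id}=\alpha_{X,\mathbf 1}(X\triangleright\alpha_0).$$
An *oplax action* has maps $\beta_{X,Y},\beta_0$ in the opposite directions, satisfying the reversed axioms. An action is *strong* if these maps are invertible; it is then both lax and oplax.

A *lax module functor* from a category with an oplax action to one with a lax action is a functor $F$ with natural maps $\xi_{X,W}:X\triangleright FW\to F(X\triangleright W)$ such that
$$\xi_{X,Y\triangleright W}(X\triangleright\xi_{Y,W})=F(\beta_{X,Y})\,\xi_{XY,W}\,\alpha_{X,Y},\qquad F(\beta_0)\,\xi_{\mathbf 1,W}\,\alpha_0=\mathrm{id}.\tag{1}$$
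It is *strong* if $\xi$ is invertible. We write $\mathrm{Lax}(-,-)$ for the category of lax module functors of type $\mathscr L$.

A *module category* means an essentially small locally finite abelian $\mathcal C$-module category $\mathcal M$ with biexact action. Then $\widehat{\mathcal C}$ acts strongly on $\widehat{\mathcal M}$, exactly and cocontinuously in each variable.

### 1.3. New results

Let $\mathfrak M^C$ carry an oplax action, and put $E=H\otimes C$. By Lemma 1 below, there is an essentially unique functor of type $\mathscr L$
$$a:\mathfrak M^E\to\mathfrak M^C,\qquad a(X\otimes W)=X\triangleright W.$$
Call the action *admissible* if $a$ is exact and preserves finite-dimensionality. Over a perfect field, every module category gives an admissible action (Lemma 2). Over any field, every module coalgebra does.

Let ${}^C\mathcal N$ denote the category of left $C$-comodules in $\mathcal N$.

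**Theorem A.**

1. *Suppose the action on $\mathfrak M^C$ is admissible. Let $r$ be the right adjoint of $a$, and put $P=r(C)\in{}^C\mathfrak M^E$. For every Grothendieck category $\mathcal N$ with a lax action,*
$$T(M)=P\,\square_E\,(H\triangleright M)$$
*is a monad of type $\mathscr L$ on ${}^C\mathcal N$. The $T$-module structures on $M$ correspond bijectively to the lax module structures on $-\square_CM$, and this gives an equivalence*
$$T\text{-}\mathrm{Mod}\simeq\mathrm{Lax}(\mathfrak M^C,\mathcal N).$$
2. *Conversely, let the action on $\mathfrak M^C$ be strong. Suppose that, for every such $\mathcal N$, the functor $\mathrm{Lax}(\mathfrak M^C,\mathcal N)\to{}^C\mathcal N$, $F\mapsto F(C)$, is monadic with a monad of type $\mathscr L$. Then the action is admissible.*

For $\mathcal N=\mathfrak M^D$, a monad of type $\mathscr L$ on ${}^C\mathcal N={}^C\mathfrak M^D$ amounts to an algebra in the monoidal category of $(C^{\mathrm{cop}}\otimes D)$-bicomodules. So the classification is algebraic. In the setting of [SS] one gets $T(M)=H\otimes M$, which recovers their theorem. Section 4 also treats coquasi-bialgebras and the extension to lax actions asked about in [SS, §4.3].

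Call a module category $\mathcal M$ *faithful* if no nonzero $X\in\mathcal C$ acts as zero.

**Theorem B.** *Let $\mathcal M,\mathcal N$ be any two faithful module categories. Every object of $\mathrm{Lax}(\widehat{\mathcal M},\widehat{\mathcal N})$ is strong if and only if every object of $\mathcal C$ has a left dual.*

The "if" direction is standard. The "only if" direction extends [SS, Theorem 4.1], which concerns bialgebras and imposes an extra condition on the pair of module coalgebras.

Call $V\in\mathcal M$ a *faithful object* if $X\triangleright V\neq0$ for all nonzero $X\in\mathcal C$. Every nonzero object is faithful if $\mathcal M$ comes from a module coalgebra. The same holds if $\mathcal C$ is rigid with simple unit, since $X^*\triangleright X\triangleright V\to V$ is then epic.

Put $\mathcal D=\mathrm{Lax}(\widehat{\mathcal M},\widehat{\mathcal M})$, a monoidal category under composition. For an algebra $A$ in $\widehat{\mathcal C}$, it acts on the category ${}_A\widehat{\mathcal M}$ of $A$-modules in $\widehat{\mathcal M}$: the object $FW$ has the action $A\triangleright FW\to F(A\triangleright W)\to FW$.

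**Theorem C.** *Let $\mathcal M$ be a module category with a faithful object.*

1. *The functor $X\mapsto X\triangleright-$ is a monoidal equivalence from $\widehat{\mathcal C}$ to the category of oplax $\mathcal D$-module endofunctors of $\widehat{\mathcal M}$ that preserve filtered colimits.*
2. *For algebras $A,B$ in $\widehat{\mathcal C}$, the functor $X\mapsto X\triangleright_A-$ is an equivalence from ${}_B\widehat{\mathcal C}_A$ to the category of cocontinuous oplax $\mathcal D$-module functors ${}_A\widehat{\mathcal M}\to{}_B\widehat{\mathcal M}$.*

For a bialgebra $H$ and $\widehat{\mathcal M}=\mathbf{Vec}$, the category $\mathcal D$ is ${}_H\mathfrak M$ with reversed product. Part 2 is then the theorem of [NSS], up to interchanging left and right. Part 1 does not subsume [DS], where the product need only be right exact.

To my knowledge, Theorems A–C are new in this generality. The construction of $T$ adapts López Franco's monad to two different module categories. The proof of Theorem C uses the idea that a half-braiding is a descent datum, which appears for bimodules in [ACM].

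## 2. Preliminaries

**Lemma 1.** *Let $\mathcal N$ be a Grothendieck category.*

(a) *The functor $M\mapsto-\square_CM$ is an equivalence ${}^C\mathcal N\simeq\mathscr L(\mathfrak M^C,\mathcal N)$, with inverse $F\mapsto F(C)$. All these functors preserve filtered colimits.*

(b) *Restriction along $\otimes$ is an equivalence from $\mathscr L(\mathfrak M^E,\mathcal N)$ to the category of functors $\mathfrak M^H\times\mathfrak M^C\to\mathcal N$ of type $\mathscr L$ in each variable.*

*Proof.* (a) This is Takeuchi's argument. The functor $W\mapsto W\square_CM$ is the kernel of a natural map $W\otimes M\to W\otimes C\otimes M$ between exact cocontinuous functors. So it is left exact and preserves filtered colimits and coproducts. Moreover $C\square_CM\cong M$.

Conversely, a functor $F$ of type $\mathscr L$ commutes with tensoring by vector spaces, so $F(\Delta)$ makes $F(C)$ a left comodule. Applying $F$ to the exact sequence $0\to W\to W\otimes C\to W\otimes C\otimes C$ gives $FW\cong W\square_CF(C)$, naturally in $F$ and $W$.

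(b) Let $\Theta$ be such a bifunctor. Applying (a) in each variable gives commuting left coactions of $H$ and $C$ on $\Theta(H,C)$, and
$$\Theta(X,W)\cong X\square_H(W\square_C\Theta(H,C))\cong(X\otimes W)\square_E\Theta(H,C).$$
So both categories are equivalent to ${}^E\mathcal N$ by evaluation, compatibly with restriction. ∎

**Lemma 2.** (a) *A functor $a$ of type $\mathscr L$ between comodule categories has a right adjoint of type $\mathscr L$ if and only if it is exact and preserves finite-dimensionality.*

(b) *If $k$ is perfect, an action on $\mathfrak M^C$ is admissible if and only if it restricts to a biexact functor $\mathcal C\times\mathfrak m^C\to\mathfrak m^C$.*

*Proof.* (a) If $a$ is exact, it is cocontinuous, so it has a right adjoint $r$, which is left exact. If $a$ also preserves finite-dimensionality, then $\mathrm{Hom}(Z,r-)\cong\mathrm{Hom}(aZ,-)$ preserves coproducts for all finite-dimensional $Z$. Hence $r$ preserves coproducts.

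Conversely, a left adjoint is right exact. If its right adjoint preserves filtered colimits, it preserves finitely presentable objects, and these are the finite-dimensional comodules.

(b) Necessity is clear. For sufficiency, note that a finite-dimensional $E$-comodule embeds by its coaction in some $X\otimes W$ with $X,W$ finite-dimensional. Since $a$ is left exact, it preserves finite-dimensionality.

Passing to filtered colimits shows that $\triangleright$ is biexact on all comodules. Take cofree resolutions $X\to I^\bullet$ and $W\to J^\bullet$. Then $\mathrm{Tot}(I^\bullet\otimes J^\bullet)$ is an injective resolution of $X\otimes W$. Its image under $a$ is $\mathrm{Tot}(I^\bullet\triangleright J^\bullet)$, which resolves $X\triangleright W$ by biexactness. So the derived functor $\mathrm R^1a$ vanishes on $X\otimes W$.

Every simple $E$-comodule is a subquotient of some $X\otimes W$ with $X,W$ simple. Such a product is semisimple because $k$ is perfect. Thus $\mathrm R^1a$ vanishes on simple comodules, hence on finite-dimensional ones. Every short exact sequence of comodules is a filtered colimit of finite-dimensional ones, so $a$ is exact. ∎

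## 3. Proof of Theorem A

### 3.1. The classification

Put $\mathcal F=\mathscr L(\mathfrak M^C,\mathcal N)$. For $F\in\mathcal F$, Lemma 1(b) gives $\widetilde F\in\mathscr L(\mathfrak M^E,\mathcal N)$ with $\widetilde F(X\otimes W)=X\triangleright FW$. Define
$$TF=\widetilde F\circ r.$$
This lies in $\mathcal F$ by Lemma 2(a). If $M=F(C)$, then $\widetilde F(E)=H\triangleright M$, so
$$(TF)(C)=P\square_E(H\triangleright M).$$
This is the stated functor on ${}^C\mathcal N$. It is of type $\mathscr L$, being a composite of two such functors.

Applying $\widetilde F$ to the unit of $a\dashv r$ gives maps
$$u_X:X\triangleright FW\to TF(X\triangleright W),$$
natural in $X$, $W$ and $F$. Define recursively $u_{X_1,\dots,X_n}=u_{X_1}\circ(X_1\triangleright u_{X_2,\dots,X_n})$, a map
$$X_1\triangleright\dots\triangleright X_n\triangleright FW\to T^nF(X_1\triangleright\dots\triangleright X_n\triangleright W).$$

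**Lemma 3.** *Let $G\in\mathcal F$ and $J\in\mathscr L(\mathcal N,\mathcal N)$. Then $\varphi\mapsto\varphi\circ J(u_{X_1,\dots,X_n})$ is a bijection from $\mathrm{Nat}(J\circ T^nF,G)$ onto the set of natural families*
$$J(X_1\triangleright\dots\triangleright X_n\triangleright FW)\to G(X_1\triangleright\dots\triangleright X_n\triangleright W).$$

*Proof.* For $n=1$, the adjunction gives $\mathrm{Nat}(J\widetilde Fr,G)\cong\mathrm{Nat}(J\widetilde F,Ga)$, and Lemma 1(b) applies.

For $n>1$, the case $n=1$ identifies $\varphi$ with a natural family $J(X_1\triangleright T^{n-1}F(W))\to G(X_1\triangleright W)$. For fixed $X_1$, apply the induction hypothesis to $J(X_1\triangleright-)$ and $G(X_1\triangleright-)$. The bijection is natural in $J$ and $G$, so it preserves and reflects naturality in $X_1$. ∎

Define $e:F\to TF$ and, using Lemma 3, $\mu:T^2F\to TF$ by
$$e=TF(\beta_0)\,u_{\mathbf 1}\,\alpha_0,\qquad \mu\,u_{X,Y}=TF(\beta_{X,Y})\,u_{XY}\,\alpha_{X,Y}.\tag{2}$$
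Both are natural in $F$. By (2) and naturality,
$$\begin{aligned}
\mu\,(T\mu)\,u_{X,Y,Z}&=TF(X\triangleright\beta_{Y,Z})\,\mu\,u_{X,YZ}\,(X\triangleright\alpha_{Y,Z})\\
&=TF\big((X\triangleright\beta_{Y,Z})\beta_{X,YZ}\big)\,u_{XYZ}\,\alpha_{X,YZ}(X\triangleright\alpha_{Y,Z}),\\
\mu\,\mu_{TF}\,u_{X,Y,Z}&=TF(\beta_{X,Y})\,\mu\,u_{XY,Z}\,\alpha_{X,Y}\\
&=TF(\beta_{X,Y}\beta_{XY,Z})\,u_{XYZ}\,\alpha_{XY,Z}\,\alpha_{X,Y}.
\end{aligned}$$
These agree by the action axioms. Likewise,
$$\begin{aligned}
\mu\,(Te)\,u_X&=TF(X\triangleright\beta_0)\,\mu\,u_{X,\mathbf 1}\,(X\triangleright\alpha_0)=u_X,\\
\mu\,e_{TF}\,u_X&=TF(\beta_0)\,\mu\,u_{\mathbf 1,X}\,\alpha_0=u_X.
\end{aligned}$$
By Lemma 3, $(T,\mu,e)$ is a monad.

Lemma 3 also gives a bijection $m\mapsto\xi=m\circ u$ between maps $m:TF\to F$ and natural families $X\triangleright FW\to F(X\triangleright W)$. Under it,
$$\begin{aligned}
m\,(Tm)\,u_{X,Y}&=\xi_{X,Y\triangleright W}(X\triangleright\xi_{Y,W}),\\
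m\,\mu\,u_{X,Y}&=F(\beta_{X,Y})\,\xi_{XY,W}\,\alpha_{X,Y},\\
m\,e&=F(\beta_0)\,\xi_{\mathbf 1,W}\,\alpha_0.
\end{aligned}$$
Thus $m$ is a $T$-module structure exactly when $\xi$ satisfies (1). A map $f:F\to F'$ satisfies $fm=m'\,Tf$ exactly when $f\xi=\xi'(X\triangleright f)$. With Lemma 1(a), this proves part 1.

### 3.2. Necessity

We construct one target that forces admissibility. Put $hX=\mathrm{Hom}_{\widehat{\mathcal C}}(\mathbf 1,X)$, a functor of type $\mathscr L$. On $\mathcal N={}^H\mathfrak M\times\mathbf{Vec}$ define
$$X\triangleright(U_0,U_1)=\big(hX\otimes U_0,\ (hX\otimes U_1)\oplus(X\square_HU_0)\big).$$
Let $\alpha_0$ insert $\mathrm{id}_{\mathbf 1}\in h\mathbf 1$.

For $U=(U_0,U_1)$, the object $X\triangleright Y\triangleright U$ has three summands:
$$hX\otimes hY\otimes U,\qquad \big(0,\,hX\otimes(Y\square_HU_0)\big),\qquad \big(0,\,hY\otimes(X\square_HU_0)\big).$$
For $f\in hX$ and $g\in hY$, define $\alpha_{X,Y}$ on them using, respectively,
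$$f\odot g\in h(XY),\qquad f\odot Y:Y\to XY,\qquad X\odot g:X\to XY.$$
In a threefold product each summand has at most one cotensor factor, and both sides of the associativity axiom insert the same maps from $\mathbf 1$ in the remaining positions. The unit axioms are immediate. So this is a lax action.

Let $F=(F_0,F_1):\mathfrak M^C\to\mathcal N$ be of type $\mathscr L$. A natural family $\xi$ has two components,
$$s:hX\otimes FW\to F(X\triangleright W),\qquad\lambda:X\square_HF_0W\to F_1(X\triangleright W).$$
Naturality and the unit axiom force $s(f\otimes-)=F(f\triangleright W)$. With this $s$, the first equation of (1) holds for every natural $\lambda$. On the first summand it is functoriality of $F$, and on the other two it is naturality of $\lambda$.

Put $Q=a(E)\in{}^E\mathfrak M^C$. By Lemma 1, $\mathrm{Lax}(\mathfrak M^C,\mathcal N)$ is therefore the category of triples
$$(N,M,\lambda),\qquad N\in{}^E\mathfrak M,\quad M\in{}^C\mathfrak M,\quad\lambda:N\to Q\square_CM\ \text{ in }{}^E\mathfrak M.$$
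The forgetful functor sends a triple to $(N,M)$. By hypothesis it has a left adjoint $\Phi$, and the resulting monad is of type $\mathscr L$.

Let $\ell(N)$ be the second component of $\Phi(N,0)$. Then $\ell:{}^E\mathfrak M\to{}^C\mathfrak M$ is of type $\mathscr L$, and
$$\mathrm{Hom}(\ell N,M)\cong\mathrm{Hom}\big(\Phi(N,0),(Q\square_CM,M,\mathrm{id})\big)\cong\mathrm{Hom}(N,Q\square_CM).$$
By the left-handed form of Lemma 1(a), $\ell\cong P\square_E-$ for a bicomodule $P$. The unit and counit of this adjunction are then given by bicomodule maps $E\to Q\square_CP$ and $P\square_EQ\to C$ satisfying the triangle identities.

The same two maps exhibit $-\square_CP$ as a right adjoint of $a=-\square_EQ$. By Lemma 2(a), the action is admissible. ∎

## 4. Explicit cases

Suppose that $X\triangleright W$ is $X\otimes W$, corestricted along a coalgebra map $H\otimes C\to C$. Then $a$ is corestriction, so the action is admissible. We have
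$$r=-\square_CE,\qquad P=E,\qquad T(M)=H\triangleright M,$$
and $u$ is the inclusion of $(X\otimes W)\square_E(H\triangleright M)$ in $(X\otimes W)\square_C(H\triangleright M)$.

### 4.1. Coquasi-bialgebras

Let $H$ be a coquasi-bialgebra. Suppose it acts on $\mathfrak M^C$ in this way, with trivial unit constraint and
$$\beta(x\otimes y\otimes w)=x_0\otimes y_0\otimes w_0\;\omega_C(x_1,y_1,w_1)$$
for a convolution-invertible form $\omega_C$. Let $(D,\omega_D)$ be a second such datum.

**Corollary 4.** *$\mathrm{Lax}(\mathfrak M^C,\mathfrak M^D)$ is equivalent to the category of $C$-$D$-bicomodules $M$ with a bicomodule map $H\otimes M\to M$ such that $1m=m$ and*
$$\omega_C(h_1,g_1,m_{-1})\,(h_2g_2)m_0=h_1(g_1m_0)\,\omega_D(h_2,g_2,m_1).\tag{3}$$

*Proof.* Here $T(M)=H\otimes M$ with the codiagonal coactions, and $\xi(x\otimes w\otimes m)=x_0\otimes w\otimes x_1m$. Precompose the first equation of (1) with $\alpha^{-1}$. Its two sides then send $x\otimes y\otimes w\otimes m$ to $x_0\otimes y_0\otimes w$ tensored with the two sides of (3) at $h=x_1$, $g=y_1$. So (3) implies that equation. The converse follows by taking $X=Y=H$, $W=C$ and applying counits. The unit axiom is $1m=m$. ∎

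For a bialgebra and trivial forms, this is [SS, Theorem 3.3].

Theorem A covers more than [SS] even for bialgebras. Let $H=k[x]$ with $x$ grouplike, and let $\mathbf{Vec}_p$ be $\mathbf{Vec}$ with the comodule $kx$ acting by $k^p\otimes-$. For $p\ne1$ this does not come from a module coalgebra, since there tensoring with $kx$ preserves dimension. For functors $\mathbf{Vec}_p\to\mathbf{Vec}_q$, the monad $T$ is tensoring with the free algebra on $pq$ generators.

### 4.2. Lax actions and Yetter–Drinfeld modules

Let $H,K$ be bialgebras and $A$ an $H$-$K$-bicomodule algebra. Let $C$ be a left $H$-module coalgebra and $D$ a left $K$-module coalgebra. The algebra structure of $A$ makes $X\triangleright U=(X\square_HA)\otimes U$ a lax action on $\mathfrak M^D$.

Now $T(M)=A\otimes M$ and $\xi(x\otimes b\otimes w\otimes m)=x\otimes w\otimes bm$. The equations (1) become the $A$-module axioms, so
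$$\mathrm{Lax}(\mathfrak M^C,\mathfrak M^D)\simeq{}^C_A\mathfrak M^D.\tag{4}$$

In [SS, §4.3] it is asked whether such an extension yields the description [AV, Theorem 4.3] of generalized Yetter–Drinfeld modules as a centre. We obtain its comodule form.

Let $H$ be a Hopf algebra, $A$ an $H$-bicomodule algebra and $D$ an $H$-bimodule coalgebra. Give $\mathfrak M^D$ its usual left action and the lax right action $U\triangleleft X=U\otimes(X\square_HA)$. By (4) and its mirror image, lax bimodule functors $\mathfrak M^H\to\mathfrak M^D$ of type $\mathscr L$ form the category ${}^H_H\mathfrak M^D_A$. Indeed, compatibility of the two structures says $(hm)b=h(mb)$.

Since $\mathfrak m^H$ has left duals, the left structure is invertible. So such a functor is $-\otimes U$, and its right structure amounts to a multiplicative, unital, natural family
$$\sigma_X:U\triangleleft X\to X\otimes U.$$
Such pairs $(U,\sigma)$ form the lax centre $\mathcal Z^{\mathrm{lax}}(\mathfrak M^D)$.

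By Lemma 1(a), $\sigma_X(v\otimes x\otimes b)=x\otimes vb$ for a unique linear map $U\otimes A\to U$. The family is multiplicative and unital exactly when this map is a right action. It is $D$-colinear exactly when
$$(vb_0)_0\otimes b_{-1}(vb_0)_1=v_0b_0\otimes v_1b_1,$$
which is the Yetter–Drinfeld condition. Hence
$${}^H_H\mathfrak M^D_A\simeq\mathcal Z^{\mathrm{lax}}(\mathfrak M^D)\simeq\mathscr{YD}^D_A.$$

## 5. Proof of Theorem B

For $W\in\widehat{\mathcal M}$, let $L_W=-\triangleright W:\widehat{\mathcal C}\to\widehat{\mathcal M}$. This is an exact, cocontinuous, strong module functor. For $V\in\mathcal M$, Lemma 2(a) gives a right adjoint $R_V$ of $L_V$, of type $\mathscr L$, with unit $\eta$ and counit $\epsilon$. Let
$$\zeta^V_{X,W}:X\odot R_VW\to R_V(X\triangleright W)$$
be adjoint to $X\triangleright\epsilon_W$. By doctrinal adjunction [K], $\zeta^V$ makes $R_V$ a lax module functor, and $\eta,\epsilon$ are module transformations. We use the same notation for $\mathcal N$ and for the regular module category $\mathcal C$.

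Suppose $X\in\mathcal C$ has a left dual. For any lax module functor, the composite
$$F(X\triangleright W)\to X\triangleright X^*\triangleright F(X\triangleright W)\to X\triangleright F(X^*\triangleright X\triangleright W)\to X\triangleright FW$$
is inverse to $\xi_{X,W}$; see [DSS, Lemma 2.10]. Passing to filtered colimits in $X$ proves the "if" direction.

Conversely, assume that every object of $\mathrm{Lax}(\widehat{\mathcal M},\widehat{\mathcal N})$ is strong.

*Step 1: $R_V$ is strong for all $V\in\mathcal M$.* For $U\in\mathcal N$, the functor $L_UR_V$ has structure map $\zeta^V\triangleright U$, which is invertible by assumption. By exactness, the kernel and cokernel of $\zeta^V_{X,W}$ annihilate $\mathcal N$, and so do their finite-dimensional subobjects. They vanish because $\mathcal N$ is faithful.

*Step 2: $R_Y:\widehat{\mathcal C}\to\widehat{\mathcal C}$ is strong for all $Y\in\mathcal C$.* Call $Z\in\widehat{\mathcal C}$ *good* if $\zeta^Y_{X,Z}$ is invertible for all $X$. Good objects are closed under coproducts, summands and kernels, since the source and target are of type $\mathscr L$ in $Z$.

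We have $L_{Y\triangleright V}\cong L_VL_Y$, so $R_{Y\triangleright V}\cong R_YR_V$ as lax module functors. The structure map of the latter is
$$R_Y(\zeta^V_{X,W})\circ\zeta^Y_{X,R_VW}.$$
Step 1, applied to $V$ and to $Y\triangleright V$, shows that every $R_VW$ is good.

Let $S\in\mathcal C$ be simple. Choose $V\in\mathcal M$ with $S\triangleright V\neq0$, and embed $S\triangleright V$ in an injective $I\in\widehat{\mathcal M}$. Then $R_VI$ is injective because $L_V$ is exact, and it contains $S$ by adjunction. So the injective hull of $S$ is a summand of a good object.

Every injective comodule is a direct sum of injective hulls of simple comodules, and every comodule is a kernel of a map between injectives. Hence all objects are good.

*Step 3: $Y$ has a left dual.* Put $Y^*=R_Y\mathbf 1$ and $\mathrm{ev}=\epsilon_{\mathbf 1}:Y^*Y\to\mathbf 1$. By Step 2, $XY^*\cong R_YX$. So
$$\mathrm{Hom}(Z,XY^*)\to\mathrm{Hom}(ZY,X),\qquad f\mapsto(X\odot\mathrm{ev})(f\odot Y),$$
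is bijective for all $X,Z\in\widehat{\mathcal C}$.

Let $\mathrm{coev}:\mathbf 1\to YY^*$ correspond to $\mathrm{id}_Y$. This gives one zigzag identity. That identity shows that $(\mathrm{ev}\odot Y^*)(Y^*\odot\mathrm{coev})$ and $\mathrm{id}_{Y^*}$ both correspond to $\mathrm{ev}$, which gives the other.

Finally, $\mathrm{coev}$ factors through $YY'$ for some finite-dimensional $Y'\subseteq Y^*$. The second zigzag identity then factors $\mathrm{id}_{Y^*}$ through $Y'$. So $Y^*\in\mathcal C$. ∎

Faithfulness cannot simply be omitted. In the example of §4.1, all lax module functors $\mathbf{Vec}_0\to\mathbf{Vec}_0$ of type $\mathscr L$ are strong, although $kx$ has no dual.

## 6. Proof of Theorem C

An *oplax $\mathcal D$-module functor* is a functor $G$ with maps $\sigma_{F,W}:GFW\to FGW$, natural in $F\in\mathcal D$ and in $W$, such that
$$\sigma_{FF',W}=F(\sigma_{F',W})\,\sigma_{F,F'W},\qquad\sigma_{\mathrm{id},W}=\mathrm{id}.$$
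Let $\mathcal E$ be the monoidal category of such endofunctors of $\widehat{\mathcal M}$ that preserve filtered colimits. Define
$$\rho:\widehat{\mathcal C}\to\mathcal E,\qquad\rho(X)=\big(X\triangleright-,\ \sigma_{F,W}=\xi^F_{X,W}\big).$$
By (1), $\rho$ is a strong monoidal functor.

### 6.1. A density statement

Fix any $V\in\mathcal M$, not necessarily faithful. Write $L=L_V$ and $R=R_V$, with unit $\eta$ and counit $\epsilon$. For $W\in\widehat{\mathcal M}$ put
$$\Gamma_W=L_WR\in\mathcal D,\qquad\iota_W=\eta_{\mathbf 1}\triangleright W:W\to RV\triangleright W=\Gamma_WV.$$
For $G\in\mathcal E$ define
$$c^G_W=\sigma_{\Gamma_W,V}\circ G(\iota_W):GW\to RGV\triangleright W.$$
This is natural in $W$ and in $G$.

**Lemma 5.**

(i) *$c^G:G\to\rho(RGV)$ is a morphism in $\mathcal E$.*

(ii) *$\epsilon_{GV}\circ c^G_V=\mathrm{id}$.*

(iii) *$c^{\rho(X)}=\rho(\eta_X)$.*

*Proof.* (i) Let $F\in\mathcal D$. By (1), $\xi^F_{-,W}:L_{FW}\to FL_W$ is a module transformation. So $\kappa_Z=\xi^F_{RZ,W}$ defines a morphism $\kappa:\Gamma_{FW}\to F\Gamma_W$ in $\mathcal D$. Naturality and unitality of $\xi^F$ give $\kappa_V\iota_{FW}=F(\iota_W)$. Hence
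$$\begin{aligned}
F(c^G_W)\,\sigma_{F,W}&=F(\sigma_{\Gamma_W,V})\,\sigma_{F,\Gamma_WV}\,GF(\iota_W)\\
&=\sigma_{F\Gamma_W,V}\,G(\kappa_V)\,G(\iota_{FW})\\
&=\kappa_{GV}\,\sigma_{\Gamma_{FW},V}\,G(\iota_{FW})=\xi^F_{RGV,W}\,c^G_{FW}.
\end{aligned}$$
The first three equalities use, in order, naturality of $\sigma$ in the object, its multiplicativity, and its naturality in the functor.

(ii) The counit $\epsilon:\Gamma_V\to\mathrm{id}$ is a morphism in $\mathcal D$. So $\epsilon_{GV}c^G_V=G(\epsilon_V\iota_V)=\mathrm{id}$, by a triangle identity.

(iii) We have $c^{\rho(X)}_W=\big(\zeta^V_{X,V}(X\odot\eta_{\mathbf 1})\big)\triangleright W$. This equals $\eta_X\triangleright W$ because $\eta$ is a module transformation. ∎

**Proposition 6.** *For every $V\in\mathcal M$ there are a functor $\Lambda:\mathcal E\to\widehat{\mathcal C}$ and a natural morphism $\theta^G:G\to\rho(\Lambda G)$ in $\mathcal E$ whose component at $V$ is invertible.*

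*Proof.* Write $N=GV$ and $\delta=c^G_V:N\to LRN$. Let $j:\Lambda G\to RN$ be the equalizer of
$$R\delta,\ \eta_{RN}:RN\rightrightarrows RLRN.$$
By Lemma 5(i), we may apply naturality of $c$ to the morphism $c^G$ itself. Together with (iii), this gives
$$\rho(R\delta)\,c^G=\rho(\eta_{RN})\,c^G.$$
Each $-\triangleright W$ is exact, so $c^G=\rho(j)\,\theta^G$ for a unique natural transformation $\theta^G$, which is also natural in $G$. It is a morphism in $\mathcal E$, because $c^G$ and $\rho(j)$ are, and $F(j\triangleright W)$ is monic for every $F\in\mathcal D$.

At $V$ we obtain the fork
$$N\xrightarrow{\ \delta\ }LRN\rightrightarrows LRLRN.$$
It is split, since
$$\epsilon_N\delta=\mathrm{id},\qquad\epsilon_{LRN}\,L\eta_{RN}=\mathrm{id},\qquad\epsilon_{LRN}\,LR\delta=\delta\,\epsilon_N.$$
Thus $\delta$ and $Lj$ are equalizers of the same pair, and $\theta^G_V$ is invertible. ∎

### 6.2. Part 1

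Now let $V$ be faithful. Then $L$ is exact and kills no nonzero object, so it reflects isomorphisms.

By Lemma 5(iii), $\eta_X$ factors through a natural map $t_X:X\to\Lambda\rho(X)$, and $\theta^{\rho(X)}=\rho(t_X)$. By Proposition 6, $Lt_X$ is invertible. Hence $t_X$ and $\theta^{\rho(X)}$ are invertible.

Let $G\in\mathcal E$ and $W\in\mathcal M$. Proposition 6, applied to $V\oplus W$, gives a morphism $\varphi:G\to\rho(X')$ that is invertible at both $V$ and $W$. Since $\varphi_V$ is invertible, so is $\Lambda\varphi$, by the construction of $\Lambda$. Naturality gives
$$\rho(\Lambda\varphi)\circ\theta^G=\theta^{\rho(X')}\circ\varphi.$$
Evaluating at $W$ shows that $\theta^G_W$ is invertible.

Both $G$ and $\rho(\Lambda G)$ preserve filtered colimits, so $\theta^G$ is invertible on all of $\widehat{\mathcal M}$. Thus $\Lambda$ is quasi-inverse to $\rho$.

### 6.3. Part 2

By part 1, ${}_B\widehat{\mathcal C}_A$ is equivalent to the category of $\rho(B)$-$\rho(A)$-bimodules in $\mathcal E$, and all objects of $\mathcal E$ are cocontinuous. We identify these bimodules with the functors in the statement.

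Let $U_A:{}_A\widehat{\mathcal M}\to\widehat{\mathcal M}$ be the forgetful functor and $\Phi_A=A\triangleright-$ its left adjoint. Both are cocontinuous oplax $\mathcal D$-module functors, with structure maps the identity and $\xi^F_{A,-}$ respectively. The unit and counit are $\mathcal D$-module transformations, and $U_A\Phi_A=\rho(A)$. Hence a cocontinuous oplax functor $G:{}_A\widehat{\mathcal M}\to{}_B\widehat{\mathcal M}$ gives a bimodule
$$G^\flat=U_BG\Phi_A\in\mathcal E.$$

Conversely, let $J$ be a bimodule in $\mathcal E$, with right action $\tau:J\rho(A)\to J$. For an $A$-module $(W,m)$, let $q_W:JW\to J^\sharp W$ be the coequalizer in ${}_B\widehat{\mathcal M}$ of
$$\tau_W,\ Jm:J(A\triangleright W)\rightrightarrows JW.$$
The functor $J^\sharp$ is cocontinuous, and for $J=\rho(X)$ it is $X\triangleright_A-$.

For $F\in\mathcal D$ put $\nu=\sigma_{F,A\triangleright W}\,J(\xi^F_{A,W})$. Since $\tau$ is a morphism in $\mathcal E$ and $\sigma$ is natural,
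$$\sigma_{F,W}\,\tau_{FW}=F(\tau_W)\,\nu,\qquad\sigma_{F,W}\,J\big(F(m)\,\xi^F_{A,W}\big)=FJ(m)\,\nu.$$
The map $\sigma_{F,W}$ is $B$-linear, because the left action on $J$ is a morphism in $\mathcal E$. So there is a unique $B$-linear map $\sigma^\sharp_{F,W}:J^\sharp FW\to FJ^\sharp W$ with
$$\sigma^\sharp_{F,W}\,q_{FW}=F(q_W)\,\sigma_{F,W}.\tag{5}$$
Naturality and the oplax axioms for $\sigma^\sharp$ follow from those for $\sigma$, by precomposing with the epimorphisms $q$.

A cocontinuous $G$ preserves the canonical presentation
$$A\triangleright A\triangleright W\rightrightarrows A\triangleright W\to W.$$
So $(G^\flat)^\sharp\cong G$, with $q_W=Gm$. On free modules the coequalizer defining $J^\sharp$ splits, so $(J^\sharp)^\flat\cong J$ as bimodules, with $q_{A\triangleright W}=\tau_W$.

Both $Gm$ and $\tau$ are $\mathcal D$-module transformations. By the uniqueness in (5), these two natural isomorphisms respect the oplax structures. Thus $\flat$ and $\sharp$ are quasi-inverse. ∎

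### 6.4. Centres

Theorem C gives a non-rigid, non-finite form of the Morita invariance of the Drinfeld centre (compare [EO]).

**Corollary 7.** *If $\mathcal M$ has a faithful object, the following lax centres are equivalent:*

- *the category of $X\in\widehat{\mathcal C}$ with natural, multiplicative, unital maps $YX\to XY$ for $Y\in\widehat{\mathcal C}$;*
- *the category of $G\in\mathcal D$ with natural, multiplicative, unital maps $GF\to FG$ in $\mathcal D$ for $F\in\mathcal D$.*

*Proof.* Consider triples $(G,\xi,\sigma)$ with $(G,\xi)\in\mathcal D$ and $(G,\sigma)\in\mathcal E$, satisfying
$$\sigma_{F,Y\triangleright W}\;G(\xi^F_{Y,W})\;\xi_{Y,FW}=F(\xi_{Y,W})\;\xi^F_{Y,GW}\;(Y\triangleright\sigma_{F,W}).$$
This equation says that each $\sigma_F$ is a morphism in $\mathcal D$, so the triples form the second category. It also says that each $\xi_Y:\rho(Y)G\to G\rho(Y)$ is a morphism in $\mathcal E$. Since $\rho$ is a monoidal equivalence, the category of triples is equivalent to the first. ∎
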